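\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.2in]{geometry}

\newcommand{\ddbar}{i\partial\overline{\partial}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ob}{\omega^\bullet}
\newcommand{\gb}{g^\bullet}
\newcommand{\ocan}{\omega_{\mathrm{can}}}
\newcommand{\gcan}{g_{\mathrm{can}}}
\newcommand{\ucan}{u_{\mathrm{can}}}
\newcommand{\owp}{\omega_{\mathrm{WP}}}
\newcommand{\ofs}{\omega_{\mathrm{FS}}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
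\newcommand{\fD}{\mathfrak{D}}
\newcommand{\ul}{\underline}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\title{Sharp curvature derivative estimates along immortal K\"ahler-Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth of every covariant derivative of the Ricci curvature along the K\"ahler-Ricci flow, away from singular fibers, when the canonical bundle is semiample and the Kodaira dimension is intermediate. All derivatives stay bounded if the smooth fibers have biholomorphic universal covers. In every other case the $C^{k,\alpha}$ norm, $k\ge1$, has order exactly $e^{(k-1+\alpha)t/2}$. This settles a conjecture and a question of Kong. On projective manifolds we also prove that the flow converges at rate $t^3e^{-t}$, and that the scalar curvature is bounded in $C^{3,\alpha}$ for all $\alpha<1$ but in general not in any $C^{4,\alpha}$ with $\alpha>0$.
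\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and Main Results}

Throughout, $(X,\omega_0)$ is a compact K\"ahler manifold of dimension $m+n$, with $K_X$ semiample and Kodaira dimension $m$, where $m,n>0$. The normalized K\"ahler-Ricci flow
\begin{equation}\label{krf}
\partial_t\ob=-\Ric(\ob)-\ob,\qquad \ob(0)=\omega_0,
\end{equation}
then exists for all $t\ge0$. Denote by $f:X\to B$ the Iitaka fibration, by $S\subset X$ the union of the fibers over the singular points of $B$ and the critical values of $f$, and put $B^\circ=B\setminus f(S)$. The fibers $X_z$, $z\in B^\circ$, are connected Calabi-Yau $n$-folds.

Song-Tian \cite{ST,ST2} showed that $\ob(t)$ converges weakly to the pullback of a metric $\ocan$ on $B^\circ$ with $\Ric(\ocan)=-\ocan+\owp$, where $\owp$ is the Weil-Petersson form. They also bounded the scalar curvature $R$ \cite{ST3}. It is now known that $R\to-m$, locally on $X\setminus S$ by Jian \cite{Ji} and uniformly on $X$ by Zhang-Zhang \cite{ZZ}. Hein-Lee-Tosatti \cite{HLT} proved that on compact subsets of $X\setminus S$ the flow converges smoothly and has bounded Ricci curvature.

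Derivatives of the Ricci curvature were studied by Kong \cite{Ko}, who bounded $\nabla\Ric$, $\Delta\Ric$ and $\nabla^2R$ on such sets. Here $\nabla$ is the Levi-Civita connection of the flow metric $\gb(t)$. He observed that all $\nabla^k\Ric$ are bounded when $f$ is isotrivial, using \cite{FL}, or when the fibers are finite quotients of tori. He conjectured that $\nabla^3\Ric$ is unbounded in general \cite[Conjecture 1.7]{Ko}. He also asked which H\"older norms of $\Ric$ between $C^1$ and $C^3$ are bounded, and whether this depends only on how the complex structure of the fibers varies \cite[Question 1.8]{Ko}.

We answer these questions at all orders. For $0<\alpha<1$, let $[T]_{\alpha,K}$ be the supremum of
$l^{-\alpha}|T(\gamma(l))-P_\gamma T(\gamma(0))|$
over unit speed $\gb(t)$-geodesics $\gamma:[0,l]\to K$, where $P_\gamma$ is parallel transport. The norm $C^{k,\alpha}(K,\gb(t))$ is $\sum_{j\le k}\sup_K|\nabla^jT|+[\nabla^kT]_{\alpha,K}$, the last term being omitted if $\alpha=0$. The symbols $O$, $o$, $\Theta$ refer to $t\to+\infty$.

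\begin{theorem}\label{main}
Let $K\subset X\setminus S$ be compact with nonempty interior.
\begin{enumerate}
\item If the universal covers of the fibers $X_z$, $z\in B^\circ$, are pairwise biholomorphic, then for every $k\ge0$,
\[
\sup_{K\times[0,+\infty)}|\nabla^k\Ric(\ob(t))|_{\gb(t)}<\infty .
\]
\item Otherwise, for every $k\ge1$ and $0\le\alpha<1$,
\[
\|\Ric(\ob(t))\|_{C^{k,\alpha}(K,\gb(t))}=\Theta\big(e^{(k-1+\alpha)t/2}\big).
\]
\end{enumerate}
\end{theorem}

Thus a single $C^{1,\alpha}$ bound with $\alpha>0$ forces bounds of all orders, and this happens either for every $\omega_0$ or for none. Case (2) occurs for pencils of quartic K3 surfaces (Proposition \ref{example}). So Kong's conjecture holds, and already $\nabla^2\Ric$ is unbounded. For comparison, the full curvature tensor is locally bounded exactly when the universal covers are $\C^n$ \cite{TZ}.

We can also compute the growth on each fiber. The universal cover of $X_z$ splits as $\C^r\times Y_z$ with $Y_z$ compact, and locally the $Y_z$ form a holomorphic family. Let $\nu(z)\in\{0,1,\dots,\infty\}$ be the order of vanishing at $z$ of its Kodaira-Spencer map (Section \ref{sec_cover}). Equip $X_z$ with the Ricci-flat metric in $[\omega_0|_{X_z}]$, and let $A$ be the harmonic Kodaira-Spencer form of $f$. Let $\Pi$ be the real tensor corresponding to $A$, and $D^H,D^V$ the time-independent horizontal and vertical derivatives, all defined in Section \ref{sec_conn}. These tensors are measured using $\ocan$ and the Ricci-flat metrics.

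\begin{theorem}\label{fiber}
We have $|\nabla\Ric|^2_{\gb}\to4|A|^2$ locally uniformly on $X\setminus S$. Fix $z\in B^\circ$ and put $\nu=\nu(z)$. If $k\le\nu+1$, then $|\nabla^k\Ric|_{\gb}$ is bounded on $X_z\times[0,+\infty)$. If $k\ge\nu+2$, then uniformly on $X_z$,
\begin{equation}\label{limit}
e^{-(k-1-\nu)t}\,|\nabla^k\Ric|^2_{\gb}\longrightarrow 2\binom{k-1}{\nu}\big|(D^H)^\nu(D^V)^{k-1-\nu}\Pi\big|^2,
\end{equation}
and the limit is not identically zero on $X_z$.
\end{theorem}

The scalar curvature is more regular. Write $\ul u$ for the fiberwise average of $u$ with respect to the Ricci-flat volume form, and $\Delta=\tr_{\ob}\ddbar$ on functions.

\begin{theorem}\label{scalar}
Let $K\subset X\setminus S$ be compact.
\begin{enumerate}
\item Uniformly on $K$, we have $|\nabla^kR|_{\gb}=o(e^{(k-2)t/2})$ for $k\ge2$, and $\Delta^2R\to2\big(\ul{|A|^2}-|A|^2\big)$.
\item If $X$ is projective, then $\sup_K|\nabla^kR|_{\gb}=O(t^3e^{(k-4)t/2})$ for $k\ge2$, and $\|R+m\|_{C^{3,\alpha}(K,\gb(t))}\to0$ for every $\alpha<1$.
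\item If $|A|$ is nonconstant on some fiber contained in the interior of $K$, then $\|R\|_{C^{4,\alpha}(K,\gb(t))}\to\infty$ for every $\alpha>0$.
\end{enumerate}
\end{theorem}

The hypothesis of (3) also holds for quartic pencils. Hence the critical H\"older exponent is $1$ for $\Ric$ and, on projective manifolds, $4$ for $R$. Part (2) rests on a rate of convergence, whose proof has to take the singular fibers into account.

\begin{theorem}\label{rate}
If $X$ is projective, then for every $\omega_0$, every compact $K\subset X\setminus S$ and every $k$,
\[
\|\ob(t)-\ocan\|_{C^k(K,\omega_0)}=O(t^3e^{-t}).
\]
\end{theorem}

The factor $e^{-t}$ cannot be improved, since $\ob(t)|_{X_z}$ lies in the class $e^{-t}[\omega_0|_{X_z}]$.

Our main input is the asymptotic expansion of \cite{HLT}, which builds on \cite{HT}. The possibility that $\nabla^2\Ric$ has size $e^{t/2}$, and the relevance of a parallelism condition on the fibers, were pointed out at the end of \cite[\S4]{Ko}. The mechanism is that $\Ric$ is close to $-f^*\ocan$, whose derivative is essentially the second fundamental form $\Pi$ of the fibers. Each further vertical derivative costs a factor $e^{t/2}$ unless $\Pi$ is parallel along the fibers.

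\subsection{Paper Outline}
Section \ref{sec_prel} introduces the connection $D$ and recalls the expansion. Section \ref{sec_cover} relates $D^V\Pi$ to the variation of the universal covers. Theorems \ref{main} and \ref{fiber} are proved in Section \ref{sec_ric}, Theorem \ref{rate} in Section \ref{sec_rate}, and Theorem \ref{scalar} in Section \ref{sec_scal}. Section \ref{sec_ex} gives examples and lists what remains open.

\section{Preliminaries}\label{sec_prel}

Let $\omega_F=\omega_0+\ddbar\rho$ be the closed form on $X\setminus S$ that is Ricci-flat K\"ahler on each fiber, normalized by $\ul\rho=0$. By \cite{ST2} (see also \cite[\S5]{To}),
\[
\ob=(1-e^{-t})\ocan+e^{-t}\omega_F+\ddbar\vp,
\]
where $\vp(0)=-\rho$ and
\begin{equation}\label{MA}
\vp+\dot\vp=\log\frac{e^{nt}(\ob)^{m+n}}{\binom{m+n}{n}\ocan^m\wedge\omega_F^n}.
\end{equation}
Consequently
\begin{equation}\label{ric}
\Ric(\ob)=-\ocan-\ddbar(\vp+\dot\vp),\qquad R+m=-\partial_t(\vp+\dot\vp).
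\end{equation}
We set $\e=e^{-t/2}$ and $\psi=\vp-\ul\vp$. Unless stated otherwise we work on $U=f^{-1}(B')$, where $B'\subset B^\circ$ is a small closed coordinate ball, and for $t\ge t_0$ with $t_0$ large. For a $(1,1)$-form $T$ we write $T^J=T(\cdot,J\cdot)$. The symbol $\circledast$ denotes a linear combination of contractions.

\subsection{An Adapted Connection}\label{sec_conn}
Let $V=\ker df$, and let $H$ be its $\omega_F$-orthogonal complement. Then $TU=H\oplus V$ and $\omega_F=\omega_H+\omega_V$. Our fixed background metric is
\[
\omega_*=\ocan+\omega_V,\qquad g_*=\omega_*^J=\gcan+g_V .
\]
A tensor is \emph{basic} if it is pulled back from $B'$ via $H\cong f^*TB'$.

Define a connection $D$ preserving $H$ and $V$ as follows. On $H$ it is the pullback of the Levi-Civita connection of $\gcan$. For vertical $w,w'$ and horizontal $\xi$, let $D_ww'$ be the Levi-Civita derivative in the fiber, and let $D_\xi w$ be the vertical part of $[\xi,w]$. Split $D=D^H+D^V$ according to the direction of differentiation. Put
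\[
\Pi(\xi;w,w')=\tfrac12(\mathcal L_\xi g_V)(w,w'),
\]
extended by zero to a $3$-tensor. Then $Dg_*=2\Pi$ and $D\gcan=0$, and $D^V$ annihilates $J$, $g_V$ and all basic tensors.

Let $v_a$ be the horizontal lift of $\partial/\partial z^a$. Put $A_a=(\dbar v_a)|_{X_z}$, write $\omega_H=ic_{a\bar b}\,dz^a\wedge d\bar z^b$, and set
\[
|A|^2=\gcan^{a\bar b}\langle A_a,A_b\rangle,\qquad \cS=\tr_{\ocan}\omega_H .
\]
Let $\Delta_V=\tr_{\omega_V}\ddbar$ be the fiberwise Laplacian. Its Green operator $G$ is defined by $\Delta_VGu=u-\ul u$ and $\ul{Gu}=0$.

Parts (1) and (2) below are well known \cite{Sc,BCS}, \cite[\S5]{HT}.

\begin{lemma}\label{identities}
\begin{enumerate}
\item $A_a$ is harmonic, and $A_{a\bar j\bar k}$ is symmetric in $j,k$. The only nonzero components of $\Pi$ are $\Pi(v_a;\partial_{\bar j},\partial_{\bar k})=A_{a\bar j\bar k}$ and their conjugates. In particular $|\Pi|^2=2|A|^2$.
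\item $\Delta_Vc_{a\bar b}=(\owp)_{a\bar b}-\langle A_a,A_b\rangle$. In particular $\Delta_V\cS=\ul{|A|^2}-|A|^2$.
\item The torsion $\tau$ of $D$ has only components $H\times H\to V$, and $\tau=\omega_V^{-1}\circledast D^V\omega_H$.
\item For every tensor $T$ we have, up to the order of the slots,
\begin{equation}\label{commute}
D^VD^HT=D^HD^VT+g_V^{-1}\circledast D^V\Pi\circledast T .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega_F=\ddbar\Phi$ in holomorphic coordinates $(z^a,y^i)$, and let $h_{i\bar j}=\Phi_{i\bar j}$. Then
\[
v_a=\partial_a-h^{i\bar j}\Phi_{a\bar j}\partial_i,\qquad c_{a\bar b}=\Phi_{a\bar b}-\Phi_{a\bar j}h^{i\bar j}\Phi_{i\bar b},
\]
and $\ddbar\log\det h=\owp$ is basic. A linear and then a quadratic change of the $y^i$ arrange that, at a given point, $h=I$, $dh=0$ and $\Phi_{a\bar j}=0$. At this point,
\begin{gather*}
A_{a\bar j\bar k}=-\Phi_{a\bar j\bar k},\qquad \nabla_kA_{a\bar j\bar k}=-\partial_a\partial_{\bar j}\log\det h=0,\\
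\Delta_Vc_{a\bar b}=\partial_a\partial_{\bar b}\log\det h-\Phi_{a\bar j\bar k}\Phi_{\bar bjk}.
\end{gather*}
The formula for $\Pi$ follows by evaluating $\mathcal L_{v_a}g_V$ in the same coordinates. Since $\dbar A_a=0$, this proves (1) and (2).

Let $\xi,\zeta$ be basic and $w$ vertical. Then $[\xi,w]$ is vertical, so $\tau(\xi,w)=0$, while $-\tau(\xi,\zeta)$ is the vertical part of $[\xi,\zeta]$. The identity $d\omega_F(\xi,\zeta,w)=0$ reads $\omega_V(\tau(\xi,\zeta),w)=-w(\omega_H(\xi,\zeta))$, which gives (3).

The curvature of $D$ on $(\xi,w)$ vanishes on $H$. On $V$ it is the Lie derivative along $\xi$ of the fiberwise Levi-Civita connection. The variation formula for Christoffel symbols expresses this as $g_V^{-1}\circledast D^V\Pi$. Together with $\tau(\xi,w)=0$, this gives (4).
\end{proof}

\subsection{Asymptotic Expansion}
Let $\fD^l$ denote any space-time derivative of parabolic order $l$, with $\partial_t$ counting twice. We use \cite[Theorem 4.2]{HLT} together with the formula of \cite[Lemma 3.8]{HT}; both are reproduced in \cite[\S2.3]{Ko}. We take $\alpha=\frac12$ and $k=2j$ there, and weaken the conclusions by measuring everything in a fixed metric. The normalization of $\rho$ is immaterial, since it changes $\vp$ only by $e^{-t}$ times a basic function.

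\begin{theorem}[\cite{HLT}]\label{HLT}
Let $j\ge1$. Over a neighborhood of any point of $B^\circ$,
\[
\ddbar\psi=\ddbar\sum_\lambda\sum_{q=0}^{4j}\sum_{r=\lceil q/2\rceil}^{2j}e^{-rt}\,\Phi_{\lambda,q,r}\circledast\partial_z^qa_\lambda+\eta_j .
\]
Here $\lambda$ runs over a finite set, the $\Phi_{\lambda,q,r}$ are smooth and independent of $t$, and the $a_\lambda$ are smooth functions of $(z,t)$. For $l\le2j$ we have $|\fD^l\ddbar\ul\vp|=o(1)$ and $|\fD^l\eta_j|\le C\e^{2j-l}$. Moreover,
\[
|\fD^la_\lambda|\le
\begin{cases}
C\e^{\frac52\left(1-\frac{l}{2j+5/2}\right)},&0\le l\le2j+2,\\
C\e^{2j+2-l},&2j+2\le l\le6j+2.
\end{cases}
\]
\end{theorem}

Let $\cB$ be the class of time-dependent tensors on $U\times[t_0,\infty)$ all of whose space-time derivatives are bounded with respect to $g_*$. Convergence \emph{in $\cB$} means uniform convergence of each derivative as $t\to\infty$. By elliptic regularity on the fibers, $G$ preserves $\cB$.

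\begin{lemma}\label{start}
We have $\ddbar\ul\vp\to0$ in $\cB$, and $\psi\in\e^{9/4}\cB$.
\end{lemma}

\begin{proof}
The first claim is contained in Theorem \ref{HLT}. Given $l$, take $j\ge5(l+2)$. Then $\fD^l\ddbar\psi$ is bounded by $|\fD^l\eta_j|\le C\e^3$ plus terms $C\e^q|\fD^{q+l'}a_\lambda|$ with $l'\le l+2$. If $q+l'\le2j+2$, such a term is $O(\e^p)$ with
\[
p=q+\tfrac52\Big(1-\tfrac{q+l'}{2j+5/2}\Big)\ge\tfrac52\Big(1-\tfrac{l+2}{2j}\Big)\ge\tfrac94 .
\]
Otherwise it is $O(\e^{2j-l})$. After covering $B'$ by finitely many neighborhoods, we get $\ddbar\psi\in\e^{9/4}\cB$. Finally, $\psi=G\Delta_V\psi$.
\end{proof}

\subsection{Rescaling}
For a tensor $T$, let $\widehat T$ be its pullback under the bundle automorphism that equals $1$ on $H$ and $\e^{-1}$ on $V$. This automorphism commutes with $D$ and $J$. Hence
\[
\widehat{DT}=\widehat D\widehat T,\qquad\text{where }\widehat D=D^H+\e^{-1}D^V,
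\]
and $\widehat\tau=\e\tau$. Write $\widehat\omega$, $\widehat g$ for the rescalings of $\ob$, $\gb$, so that $|T|_{\gb}=|\widehat T|_{\widehat g}$. Then
\begin{equation}\label{hatomega}
\widehat\omega=\beta+\e^2\omega_H+\omega_V+\eta,\qquad \beta=(1-e^{-t})\ocan+\ddbar\ul\vp,
\end{equation}
where
\begin{equation}\label{eta}
\eta=\e^{-2}(\ddbar\psi)_{VV}+\e^{-1}(\ddbar\psi)_{\mathrm{mixed}}+(\ddbar\psi)_{HH}.
\end{equation}
The three components of $\ddbar\psi$ involve at most $0$, $1$ and $2$ horizontal derivatives of $\psi$, respectively. By Lemma \ref{start}, $\widehat\omega\to\omega_*$ in $\cB$. Equation \eqref{MA} becomes
\begin{equation}\label{hatMA}
\vp+\dot\vp=\log(\widehat\omega^{m+n}/\omega_*^{m+n}),
\end{equation}
so $\vp+\dot\vp\to0$ in $\cB$.

\section{Variation of the Universal Covers}\label{sec_cover}

By the decomposition theorem \cite{Be}, the universal cover of $X_z$ is holomorphically isometric to $\C^r\times Y_z$. Here $Y_z$ is a product of compact simply connected manifolds with holonomy $SU(d)$, $d\ge2$, or $Sp(d)$, and $\pi_1(X_z)$ contains $\mathbb Z^{2r}$ with finite index. Since $\pi_1(X_z)=\pi_1(U)$, the integer $r$ is constant, and $U$ has a finite cover whose fibers $X'_z$ have fundamental group $\mathbb Z^{2r}$.

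The holomorphic $1$-forms on $X_z'$ are parallel and form a space of dimension $r$. After shrinking $B'$, choose a basis depending holomorphically on $z$. Integrate it along the fibers of the universal cover $\widetilde U\to B'$, starting from a holomorphic section. This gives a holomorphic map $F:\widetilde U\to\C^r$, whose restriction to $\C^r\times Y_z$ is the first projection up to an affine isomorphism. Thus $\mathcal Y=F^{-1}(0)\to B'$ is a smooth proper holomorphic family with fibers $Y_z$.

As $K_{Y_z}$ is trivial, $h^1(T_{Y_z})$ is a Hodge number and hence constant. The Kodaira-Spencer map $\kappa$ of $\mathcal Y$ is therefore a holomorphic section of a vector bundle on $B'$. We define $\nu(z)=\operatorname{ord}_z\kappa$.

\begin{proposition}\label{KS}
There is $C$ such that for all $z\in B'$,
\begin{equation}\label{compare}
C^{-1}|\kappa(z)|\le\sup_{X_z}|D^V\Pi|\le C|\kappa(z)|.
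\end{equation}
So $\nu(z)$ is the order of vanishing of $D^V\Pi$ along $X_z$, and it depends only on $f$ and $z$. If the universal covers of the smooth fibers are pairwise biholomorphic, then $\nu\equiv\infty$. Otherwise $\nu$ is finite everywhere, and it is zero outside a proper analytic subset of $B^\circ$.
\end{proposition}

\begin{proof}
In this proof $\nabla$ is the Levi-Civita connection of $X'_z$. Let $e$ be a parallel $(1,0)$ vector field on $X_z'$. The curvature vanishes on $e$ and $\bar e$, so $\nabla_{\bar e}A_a$ is again harmonic. It is also exact, because $\dbar A_a=0$ gives $\nabla_{\bar e}A_a=\dbar(\iota_{\bar e}A_a)$. Hence it vanishes. Integration by parts gives $\|\nabla_eA_a\|_{L^2}=\|\nabla_{\bar e}A_a\|_{L^2}=0$.

Moreover, $\iota_{\bar e}A_a$ is a holomorphic vector field. It is therefore parallel, and thus tangent to $\C^r$. By the symmetry of $A_a$ we conclude that
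\[
A_a=A_a^0+A_a^1\quad\text{on }\C^r\times Y_z,
\]
where $A^0_a$ is a constant tensor on $\C^r$ and $A_a^1$ is a symmetric harmonic $T_{Y_z}$-valued $(0,1)$-form on $Y_z$.

Subtracting from $v_a$ a suitable vertical field tangent to the $\C^r$ factors, we obtain a lift of $\partial_a$ tangent to $\mathcal Y$. Its $\dbar$ along $Y_z$ is $A_a^1$. So $A_a^1$ is the harmonic representative of $\kappa(\partial_a)$. The harmonic spaces have constant dimension and therefore form a smooth vector bundle. Since $\nabla A_a=\nabla A^1_a$, the upper bound in \eqref{compare} follows.

If the lower bound failed, a limit of normalized forms $A_a^1$ would be a nonzero parallel section of $\operatorname{Sym}^2T^{1,0}Y_z$ for some $z$. This is impossible. Indeed, the symmetric squares of the standard representations of $SU(d)$ and $Sp(d)$ have no invariant vectors, and neither does the tensor product of the standard representations of two different factors.

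The map $\kappa$ does not involve $\omega_0$, and $\Pi$ does not involve the choices made in defining $\mathcal Y$. So $\nu$ depends on neither. The set $\{\nu=\infty\}$ is open and closed in the connected manifold $B^\circ$. By \cite{KS} and \cite{FG}, $\kappa\equiv0$ if and only if the $Y_z$ are pairwise biholomorphic. Finally, $\C^r\times Y_z$ determines $Y_z$, since the slices are its maximal compact connected analytic subsets.
\end{proof}

\section{Ricci Estimates of All Orders}\label{sec_ric}

Fix a closed set $Z\subset B'$ and an integer $\nu\ge0$ such that $\nu(z)\ge\nu$ for all $z\in Z$. We will take $Z$ to be either a point or all of $B'$.

\subsection{A Weighted Filtration}
Let $\fm^a\subset\cB$ consist of the tensors whose spatial derivatives of order less than $a$ vanish on $f^{-1}(Z)$ for all $t$. For $a\le0$ this is $\cB$. The operators $D^V$, $\partial_t$, $G$ and contraction with elements of $\cB$ preserve $\fm^a$, while $D^H\fm^a\subset\fm^{a-1}$. Since $G=G^2\Delta_V$, we have
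\begin{equation}\label{green}
u\in\cB,\ D^Vu\in\fm^a\quad\Longrightarrow\quad Gu\in\fm^a .
\end{equation}
Proposition \ref{KS} gives the first inclusion in
\begin{equation}\label{vanish}
D^V\Pi\in\fm^\nu,\qquad D^V\omega_H\in\fm^\nu,\qquad\tau\in\fm^\nu .
\end{equation}
The other two follow from it by \eqref{green} and Lemma \ref{identities}(2),(3).

For $j\in\mathbb Z$ define, allowing only finite sums,
\[
\cF^j=\sum_{a\ge0}\e^{j-a}\fm^a,\qquad
\cQ^j=\{T\in\cB: D^VT\in\cF^j\},\qquad
\cP^j=\cQ^j+\cF^j .
\]
These classes decrease as $j$ increases. We have $\e\cF^j=\cF^{j+1}$, $\widehat D\cF^j\subset\cF^{j-1}$, and $\cB\cap\cF^j\subset\cQ^j$.

\begin{lemma}\label{calculus}
\begin{enumerate}
\item $\cQ^j$ is closed under contractions and under inversion of uniformly nondegenerate tensors, and $\e\cQ^j\subset\cQ^{j+1}$. If $j\le\nu$, then $\cQ^\nu\circledast\cP^j\subset\cP^j$.
\item If $j\le\nu+1$, then $D^H\cQ^j\subset\cQ^{j-1}$ and $\widehat D\cP^j\subset\cP^{j-1}$.
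\item If $T\in\cP^j$, then $|T|\le C(1+\e^j)$ on $f^{-1}(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the Leibniz rule. If $T\in\cQ^j$ and $j\le\nu+1$, then \eqref{commute} and \eqref{vanish} give
$D^VD^HT\in\cF^{j-1}+\fm^\nu\subset\cF^{j-1}$. Also $\e^{-1}D^VT\in\cF^{j-1}$. This proves (2). For (3), only the term $a=0$ in the definition of $\cF^j$ survives on $f^{-1}(Z)$.
\end{proof}

\subsection{The Fiberwise Oscillation of the Potential}
The leading term in the next proposition was identified in \cite[\S5]{HLT}; see also \cite[\S5]{Ko}. We need all of its derivatives, and its order of vanishing.

\begin{proposition}\label{potential}
The function $\chi=\e^{-4}\psi$ belongs to $\cB\cap\cF^\nu$, and $\chi\to-G\cS$ in $\cB$.
\end{proposition}

\begin{proof}
Expand \eqref{hatMA} about $\beta+\e^2\omega_H+\omega_V$. This gives
\begin{equation}\label{taylor}
\vp+\dot\vp=\log\frac{\beta^m}{\ocan^m}+\e^2\Lambda+\e^{-2}\Delta_V\psi+b\circledast\ddbar\psi+b'\circledast\eta\circledast\eta,
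\end{equation}
with $b,b'\in\cB$ and
\[
\Lambda=\e^{-2}\log\frac{(\beta+\e^2\omega_H)^m}{\beta^m}.
\]
Note that $\Lambda\to\cS$ in $\cB$. Also $D^V\Lambda\in\fm^\nu$ by \eqref{vanish}, so $G\Lambda\in\fm^\nu$. Applying $G$, which annihilates basic functions, we obtain
\begin{equation}\label{iterate}
\psi=-\e^4G\Lambda+\e^2G\big(\psi+\dot\psi-b\circledast\ddbar\psi-b'\circledast\eta\circledast\eta\big).
\end{equation}
If $\psi\in\e^{2+\delta}\cB$ with $0<\delta\le1$, then $\eta\in\e^\delta\cB$, and \eqref{iterate} gives $\psi\in\e^{2+2\delta}\cB$. Lemma \ref{start} provides $\delta=\frac14$, so three iterations give $\chi\in\cB$. With $\eta'=\e^{-2}\eta\in\cB$, equation \eqref{iterate} now reads
\begin{equation}\label{chi}
\chi=-G\Lambda+\e^2G\big(\dot\chi-\chi-b\circledast\ddbar\chi-b'\circledast\eta'\circledast\eta'\big).
\end{equation}
This proves the convergence.

Next put $\cJ_l=\sum_{0\le i<l}\e^i\fm^{\nu-i}+\e^l\cB$, so that $\cJ_0=\cB$. These classes are preserved by $D^V$, $\partial_t$, $G$ and contraction with $\cB$. They satisfy
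\[
\fm^\nu+\e\cJ_l+\e D\cJ_l\subset\cJ_{l+1}\subset\cJ_l .
\]
If $\chi\in\cJ_l$, then $\eta'\in\cJ_l$ by \eqref{eta}, and hence $\chi\in\cJ_{l+1}$ by \eqref{chi}. By induction, $\chi\in\cJ_\nu\subset\cF^\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{fiber}}
We work with the symmetric tensor $\Rc=\Ric^J$, whose covariant derivatives have the same norms as those of $\Ric$. Let
\[
\sigma=\ocan+\ddbar(\ul\vp+\dot{\ul\vp}),\qquad g_1=\beta^J+g_V .
\]
The forms $\beta$ and $\sigma$ are basic and converge to $\ocan$ in $\cB$. Proposition \ref{potential} shows that the rescalings of $\ddbar\psi$ and $\ddbar\dot\psi$ lie in $\e^2(\cB\cap\cF^\nu)$. By \eqref{ric}, \eqref{hatomega} and \eqref{vanish}, it follows that
\begin{equation}\label{gRc}
\widehat g\in g_1+\e^2\cQ^\nu,\qquad \widehat g^{-1}\in g_1^{-1}+\e^2\cQ^\nu,\qquad\widehat\Rc\in-\sigma^J+\e^2\cQ^\nu .
\end{equation}
Lemma \ref{calculus} gives $\widehat D(\e^2\cQ^\nu)\subset\e\cQ^\nu$.

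Write $\nabla=D+\Gamma$. The rescaled Koszul formula is
\[
2\widehat g(\widehat\Gamma(E_1,E_2),E_3)=\widehat D\widehat g(E_1;E_2,E_3)+\widehat D\widehat g(E_2;E_1,E_3)-\widehat D\widehat g(E_3;E_1,E_2)+\e\,\widehat g\circledast\tau .
\]
Since $\widehat Dg_1=D^H\beta^J+2\Pi$, we get
\begin{equation}\label{Gamma}
\widehat\Gamma\in\Gamma_1+\e\cQ^\nu,\qquad\Gamma_1\in\cQ^\nu .
\end{equation}
Here $\Gamma_1$ is given by the same formula with $g_1$ in place of $\widehat g$ and without the torsion term. In particular, for horizontal $\xi$,
\[
g_1(\Gamma_1(E_1,E_2),\xi)=-\Pi(\xi;E_1,E_2)+\text{a basic tensor tending to }0\text{ in }\cB .
\]

Let $T_k$ be the rescaling of $\nabla^k\Rc$. Let $P=(\beta^J)^{-1}\sigma^J$, a basic endomorphism of $H$ converging to the identity, extended by zero on $V$. From \eqref{gRc} and \eqref{Gamma} we obtain $T_1\in T_0+\e\cQ^\nu$, where $T_0$ now denotes the tensor
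\[
T_0(E_1;E_2,E_3)=-\Pi(PE_3;E_1,E_2)-\Pi(PE_2;E_1,E_3)+\text{a basic tensor tending to }0 .
\]
Thus $D^VT_0\in\fm^\nu$, and $T_0$ converges in $\cB$ to
\[
\Xi(E_1;E_2,E_3)=-\Pi(E_3;E_1,E_2)-\Pi(E_2;E_1,E_3).
\]
The two summands have slot types $(V,V,H)$ and $(V,H,V)$. So they are orthogonal, as are their derivatives of any order. In particular $|\nabla\Ric|_{\gb}^2\to2|\Pi|^2=4|A|^2$.

For higher derivatives we have $T_{k+1}=\widehat DT_k+\widehat\Gamma\circledast T_k$. Lemma \ref{calculus} and induction on $k\ge1$ give
\begin{equation}\label{induct}
T_k\in\cP^{\nu+1-k},\qquad T_k-\widehat D^{k-1}T_0\in\cP^{\nu+2-k}.
\end{equation}
Hence
\begin{equation}\label{upper}
|\nabla^k\Ric|_{\gb}\le C(1+\e^{\nu+1-k})\quad\text{on }f^{-1}(Z).
\end{equation}
Taking $Z=\{z\}$ proves the boundedness assertion. If $\nu(z)=\infty$, we use an arbitrarily large finite $\nu$.

Now let $Z=\{z\}$, $\nu=\nu(z)<\infty$ and $q=k-1-\nu\ge1$. By \eqref{induct}, on $X_z$,
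\[
\e^qT_k=\e^q\widehat D^{k-1}T_0+O(\e).
\]
Expand $\widehat D^{k-1}$ into words in $D^H$ and $\e^{-1}D^V$, and let $p$ be the number of letters $D^H$ in a word. By \eqref{commute} and \eqref{vanish}, reordering the letters changes the result, up to the order of the slots, by a power of $\e$ times an element of $\fm^{\nu-p+1}$. There are three cases.
\begin{itemize}
\item If $p<\nu$, we can move a letter $D^V$ next to $T_0$. Since $D^VT_0\in\fm^\nu$, the word vanishes on $X_z$.
\item If $p>\nu$, the word contributes $O(\e)$ to $\e^qT_k$.
\item If $p=\nu$, its contribution converges on $X_z$ to $(D^H)^\nu(D^V)^q\Xi$, up to the order of the slots.
\end{itemize}
The $\binom{k-1}{\nu}$ words of the last kind have distinct slot types, so their contributions are mutually orthogonal. This proves \eqref{limit}.

By Proposition \ref{KS}, $D^V\Pi$ vanishes to order exactly $\nu$ along $X_z$. Hence $(D^H)^\nu D^V\Pi\not\equiv0$ on $X_z$. By the reordering above, $T=(D^H)^\nu\Pi$ satisfies $D^VT\not\equiv0$ on $X_z$. On a compact fiber, integration by parts shows that $(D^V)^2T'=0$ implies $D^VT'=0$ for any tensor $T'$. Therefore $(D^V)^qT\not\equiv0$, and the limit in \eqref{limit} is not identically zero. \qed

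\subsection{Proof of Theorem \ref{main}}
In case (1) we have $\nu(z)\equiv\infty$. Apply \eqref{upper} with $Z=B'$ and $\nu=k$, and cover $f(K)$ by finitely many balls. The case $k=0$ follows from \eqref{gRc}.

In case (2), apply \eqref{upper} with $Z=B'$ and $\nu=0$. This gives $\sup_K|\nabla^k\Ric|\le C\e^{1-k}$ for all $k\ge1$. The upper bound in the H\"older norms follows from
\begin{equation}\label{interp}
[T]_{\alpha,K}\le2\big(\sup\nolimits_K|T|\big)^{1-\alpha}\big(\sup\nolimits_K|\nabla T|\big)^\alpha .
\end{equation}

For the lower bound, choose $z$ with $\nu(z)=0$ such that $X_z$ meets the interior of $K$. The Ricci-flat metric and the harmonic forms $A_a$ are real analytic on $X_z$. So each $(D^V)^q\Pi$ is nonzero on a dense open subset of $X_z$. By Theorem \ref{fiber} there is an interior point $x$ of $K$ such that, for $T=\nabla^k\Ric$ and large $t$,
\[
|T|(x)\ge c\,\e^{1-k},\qquad|\nabla T|(x)\ge c\,\e^{-k}.
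\]
This settles the case $\alpha=0$.

Let $\gamma$ be a geodesic of length $\delta\e$ starting at $x$, in a direction where the derivative of $T$ is largest. Its $\omega_0$-length is at most $C\delta$, so it stays in $K$ for small $\delta$. Since $|\nabla^2T|\le C\e^{-k-1}$ on $K$, Taylor's formula gives
\[
|T(\gamma(\delta\e))-P_\gamma T(x)|\ge(c'\delta-C\delta^2)\,\e^{1-k}.
\]
Fixing $\delta$ small, we conclude that $[T]_{\alpha,K}\ge c''\e^{1-k-\alpha}$. \qed

\section{The Rate of Convergence}\label{sec_rate}

In this section $X\subset\CP^M$ is projective, and we work globally. Let $\theta\in-2\pi c_1(X)$ be the pullback of a multiple of the Fubini-Study form of $B$. By \cite{ST2} (see \cite[\S5]{To}), there are a smooth volume form $\Omega$ with $\ddbar\log\Omega=\theta$ and a bounded function $\ucan$, smooth on $B^\circ$, such that $\ocan=\theta+\ddbar\ucan$ and
\[
\mu:=\binom{m+n}{n}\ocan^m\wedge\omega_F^n=e^{\ucan}\Omega,\qquad\int_X\mu=\binom{m+n}{n}\int_X\theta^m\wedge\omega_0^n .
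\]
Choose a nonzero section $s_D$ of some $\cO_B(d)$ that vanishes on $f(S)$ and has $|s_D|\le1$. Put
\[
L=1-\log|s_D|^2,\qquad X^\circ=\{L<\infty\}\subset X\setminus S .
\]
On $X^\circ$ the form $\ddbar L$ is a constant multiple of $\theta$. All constants below are independent of the fiber.

\subsection{Estimates Near the Singular Fibers}
We show that the fibers degenerate at most polynomially in $L$. For one-parameter families there are sharper results of this type, see \cite{LT,Ca}; here the base has arbitrary dimension.

We use the \L ojasiewicz inequality \cite[\S2.6]{BCR} in the following form. If $h$ is a semialgebraic function on $X^\circ\times(0,1]$ that is bounded on compact sets, then
\begin{equation}\label{loj}
|h(x,r)|\le(e^{L(x)}/r)^C .
\end{equation}
In particular, the $m$ nonzero singular values of $df$ are at least $e^{-CL}$. This has two consequences.

First, put $r=e^{-C_0L}$ with $C_0$ large. By the implicit function theorem, each $x\in X_z\subset X^\circ$ is the center of a holomorphic coordinate ball $B_{5r}(x)\subset X_z$ that contains all points of $X_z$ within distance $r/C$ of $x$ in $\CP^M$. In this ball $\omega_0$ is uniformly equivalent to the Euclidean metric, and it has a potential $\gamma$ with $C^{-1}|y|^2\le\gamma\le C|y|^2\le\frac12$.

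Second, $C^{-1}\le\Omega/(\theta^m\wedge\omega_0^n)\le e^{CL}$. The $\omega_0^n$-average of this ratio over a fiber is the basic function $e^{-w}:=\Omega/(\theta^m\wedge\omega_F^n)$. Therefore
\begin{equation}\label{density}
|w|\le CL,\qquad e^{-CL}\le\frac{\omega_F^n}{\omega_0^n}\Big|_{X_z}\le e^{CL}.
\end{equation}
The Ricci curvature of a submanifold of projective space is bounded above. So the equation for $\ocan$ gives
\begin{equation}\label{WP}
\owp=\ddbar w+\theta+\Ric(\theta)\le\ddbar w+C\theta .
\end{equation}

\begin{lemma}\label{osc}
Let $X_z\subset X^\circ$ and $u\in C^\infty(X_z)$. If $\omega_0+\ddbar u>0$ and $(\omega_0+\ddbar u)^n\le2\omega_F^n$ on $X_z$, then $\operatorname{osc}u\le CL^2$.
\end{lemma}

\begin{proof}
Normalize $\max u=u(x_0)=0$. We use the following form of \cite[Proposition 4.4.5]{Ho}:
\begin{equation}\label{skoda}
v\le0\text{ plurisubharmonic on }B_{5r},\quad\sup_{B_r}v>-1\quad\Longrightarrow\quad\int_{B_r}e^{-v}\le Cr^{2n}.
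\end{equation}

\emph{Step 1: $\sup_{B_r(x)}u\ge-CL$ for every $x\in X_z$.}
Let $\ofs$ be the curvature form of $\cO_{\CP^M}(1)$. Fix $j$ so large that $(j-n)\ofs\ge2\omega_0$ on $X$, and that for all $z\in B^\circ$ the sheaf $\cO_{X_z}(j)$ has no higher cohomology and all its sections extend to $\CP^M$. This is possible because the smooth fibers have the same Hilbert polynomial.

Let $d\le1$ be the chordal distance on $\CP^M$, so that $\ofs+\ddbar\log d(\cdot,x_0)^2\ge0$. The metric on $\cO_{X_z}(j)$ with the additional weight $e^{-u}d(\cdot,x_0)^{-2n}$ has curvature at least $\omega_0$. The volume form $\omega_F^n$ defines a flat metric on $K_{X_z}$.

Take a section of $\cO(j)$ of norm at most $1$, with norm $1$ at $x_0$, and multiply it by a cutoff function supported in $B_r(x_0)$ and equal to $1$ on $B_{r/2}(x_0)$. By \eqref{skoda} applied to $u+\gamma-\frac12$, and by \eqref{density}, the $\dbar$ of this product has weighted $L^2$ norm at most $e^{CL}$. H\"ormander's $L^2$ estimate \cite[Chapter VIII]{De} provides a correction, which must vanish at $x_0$. We obtain $P\in H^0(X_z,\cO(j))$ with
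\begin{equation}\label{section}
|P(x_0)|=1,\qquad\int_{X_z}|P|^2e^{-u}\omega_0^n\le e^{CL}.
\end{equation}

For $x\in X^\circ$ and $0<r'\le1$, consider
\[
h(x,r')=\sup\Big\{\sup_{X_{f(x)}}|P'| :\ P'\in H^0(\CP^M,\cO(j)),\ |P'|\le1\text{ on }X_{f(x)}\cap\{d(\cdot,x)\le r'\}\Big\}.
\]
This function is semialgebraic. It is bounded on compact sets by the identity theorem, because the fibers are connected and the spaces $H^0(X_z,\cO(j))$ form a vector bundle. By \eqref{loj} and the mean value inequality,
\[
\int_{B_r(x)}|P|^2\omega_0^n\ge e^{-CL}\sup_{X_z}|P|^2\ge e^{-CL}.
\]
Comparing with \eqref{section} completes Step 1.

\emph{Step 2.} We use the Alexandrov-Bakelman-Pucci argument of B\l ocki \cite{Bl}. Let $x$ be a minimum point of $u$, and put $v=u+\gamma$ on $B_{5r}(x)$. Then $v\ge v(x)+cr^2$ on $\partial B_r(x)$. Let $E\subset B_r(x)$ be the set of points where $v$ has a supporting plane over $B_r(x)$ of slope less than $cr/2$. The gradient of $v$ maps $E$ onto a ball of radius $cr/2$. On $E$ we have
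\[
v\le\min u+1,\qquad0\le\det\nolimits_{\mathbb R}D^2v\le4^n(\det v_{i\bar j})^2\le e^{CL},
\]
where $D^2v$ is the Euclidean Hessian. Hence $|E|\ge e^{-CL}$. By Step 1, \eqref{skoda} applies to $(v-1)/(C'L)$ for a large $C'$. It gives $|E|\,e^{-\min u/(C'L)}\le C$, so $\min u\ge-CL^2$.
\end{proof}

The next proof uses an auxiliary Monge-Amp\`ere equation to bound a diameter, as in \cite{FGS}. The idea of bounding $\omega_F$ below by a Green kernel times $\owp$ is taken from \cite{BCS}.

\begin{lemma}\label{semiflat}
On $X^\circ$ we have $|\rho|\le CL^2$ and $\omega_F\ge-CL^2\owp$.
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{osc} and $\ul\rho=0$.

Let $d_z$ be the diameter of $(X_z,\omega_F)$. Among two disjoint closed balls of radius $d_z/3$, one, say $E$, has at most half of the volume. Choose a smooth function $0<h\le\frac32$ with $\ul h=1$ and $h=\frac32$ on $E$. By \cite{Ya}, we can solve $(\omega_0+\ddbar u)^n=h\,\omega_F^n$ on $X_z$. The arithmetic-geometric mean inequality gives $\Delta_V(u-\rho)\ge c>0$ on $E$.

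By Lemma \ref{osc}, the function $v=1+\max(u-\rho)-(u-\rho)$ satisfies $1\le v\le CL^2$. Hence $-\Delta_Vv\ge c'L^{-2}v$ on $E$. By Barta's inequality, the first Dirichlet eigenvalue of $E$ is at least $c'L^{-2}$. By Cheng's comparison theorem it is at most $Cd_z^{-2}$; see \cite[Chapter III]{Ch} for both. So $d_z^2\le CL^2$.

On a compact Ricci-flat manifold, the lower bound for the Green function \cite[Theorem 3.2]{BM} says that $\Delta_Vv\le1$ implies $v\ge\ul v-Cd_z^2$. Fix a tangent vector of the base, and let $c_0$ and $W$ be the corresponding diagonal coefficients of $\omega_H$ and $\owp$. Lemma \ref{identities}(2) gives $\Delta_Vc_0\le W$. Therefore
\begin{equation}\label{c}
c_0-\ul{c_0}\ge-CL^2W .
\end{equation}
Since $\omega_F$ is closed and $\ul\rho=0$,
\[
0=\ddbar f_*(\rho\,\omega_F^n)=f_*(\omega_F^{n+1})-f_*(\omega_0\wedge\omega_F^n).
\]
Evaluate this on the chosen vector, and discard the nonnegative contribution of $(\omega_0)_{HH}$. We get $(n+1)\ul{c_0}\ge\ul{c_0\tr_{\omega_V}\omega_0}$. As $\tr_{\omega_V}\omega_0$ is positive with average $n$, it follows that $\ul{c_0}\ge n\min(c_0-\ul{c_0})$. Together with \eqref{c}, this gives $c_0\ge-CL^2W$.
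\end{proof}

\subsection{Proof of Theorem \ref{rate}}
Put $s=e^t-1$ and $\Phi=e^t\vp+s\,\ucan+\rho$. Then $e^t\ob=\omega_0+s\theta+\ddbar\Phi$. The function $\Phi$ extends smoothly to $X$, being the solution of
\begin{equation}\label{Phi}
\partial_s\Phi=\log\frac{(\omega_0+s\theta+\ddbar\Phi)^{m+n}}{(1+s)^m\Omega},\qquad\Phi(0)=0 .
\end{equation}
The minimum principle gives the crude bound $\Phi\ge-Cs\log(2+s)$. Jensen's inequality gives
\[
\frac{1}{\int\mu}\,\frac{d}{ds}\int_X(\Phi-s\,\ucan)\,\mu\le\log\frac{\int(\omega_0+s\theta)^{m+n}}{(1+s)^m\int\mu}\le\frac C{1+s},
\]
so that
\begin{equation}\label{jensen}
\int_X(\Phi-s\,\ucan)\,\mu\le C\log(1+s).
\end{equation}
We complement this with a pointwise lower bound. Fix a large time $s_1$ and let $\ell=C_1\log s_1$, with $C_1$ to be chosen. We construct a subsolution on $X^\circ$ from two potentials.

\emph{The region $L\le\ell$.} By Lemma \ref{semiflat}, \eqref{density} and \eqref{WP}, the function $\phi_1=\rho+C\ell^2w$ is $(\omega_0+C'\ell^2\theta)$-plurisubharmonic on $\{L\le3\ell\}$. It satisfies $|\phi_1|\le C_2\ell^3$ there. Using a regularized maximum, set
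\[
\phi=\widetilde{\max}\big(\phi_1+2C_2\ell^2(2\ell-L),\,0\big)-L .
\]
The first argument dominates on $\{L\le\ell\}$, and the second dominates near $\{L=3\ell\}$. So $\phi$ extends by $-L$ to a smooth function on $X^\circ$. For $Q=C\ell^2$ with $C$ large,
\[
\omega_\phi:=\omega_0+Q\theta+\ddbar\phi\ge0,\qquad|\phi+L|\le C\ell^3,
\]
and $\omega_\phi|_{X_z}=\omega_F|_{X_z}$ whenever $L(z)\le\ell$.

\emph{The region $L\ge\ell$.} Since $e^{cL}$ is integrable for some $c>0$, the set $\{L\ge\ell-1\}$ has volume at most $Ce^{-c\ell}$. If $C_1$ is large, there is therefore a smooth function $h\ge1$ on $X$ with $\|h\|_{L^2}\le C$ and $h\ge s_1^{2m+n+1}$ on $\{L\ge\ell\}$. By \cite{Ya}, there is a K\"ahler metric $\omega_{\phi'}=\omega_0+\ddbar\phi'$ with volume form proportional to $h\,\omega_0^{m+n}$. By Ko\l odziej's estimate for $L^2$ densities \cite{Kol}, we may take $|\phi'|\le C$. For large $s_1$,
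\[
\omega_{\phi'}^{m+n}\ge s_1^{m+n}(1+s_1)^m\mu\quad\text{on }\{L\ge\ell\}.
\]

\emph{Comparison.} Let $\delta=1/s_1$. On $X^\circ\times[2Q,s_1]$ define
\[
\Psi=s\,\ucan+(1-\delta)(\phi-Q\,\ucan)+\delta\phi'-C_3Q\log s .
\]
Then
\[
\omega_\Psi:=\omega_0+s\theta+\ddbar\Psi=\big(s-(1-\delta)Q\big)\ocan+(1-\delta)\omega_\phi+\delta\omega_{\phi'},
\]
a sum of semipositive forms. On $\{L\le\ell\}$ the first two terms give $\omega_\Psi^{m+n}\ge(1-\delta)^n(s-Q)^m\mu$. On $\{L\ge\ell\}$ the third gives $\omega_\Psi^{m+n}\ge(1+s_1)^m\mu$. So for $C_3$ large,
\[
\log\frac{\omega_\Psi^{m+n}}{(1+s)^m\Omega}\ge\ucan-\frac{CQ}{s}>\partial_s\Psi .
\]
The function $\Phi-\Psi$ tends to $+\infty$ as $L\to\infty$, so it attains its minimum. By \eqref{Phi} and the last inequality, the minimum occurs at $s=2Q$. There the crude bound gives $\Phi-\Psi\ge-C\ell^3$. At $s=s_1$ we conclude that
\[
\Phi(s_1)-s_1\ucan\ge-L-C(\log s_1)^3 .
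\]
Since $s_1$ was arbitrary and $L$ is integrable, \eqref{jensen} now yields
\begin{equation}\label{L1}
\|e^t\vp+\rho\|_{L^1(X,\mu)}=O(t^3).
\end{equation}

We return to $U$. Average \eqref{taylor} over the fibers and use Proposition \ref{potential}. This gives
\[
\partial_t\ul\vp+\ul\vp-\log(\beta^m/\ocan^m)\in\e^2\cB .
\]
The logarithm equals $k^{a\bar b}\partial_a\partial_{\bar b}\ul\vp$ modulo $\e^2\cB$, where $k^{a\bar b}\in\cB$ is the average of the inverse metrics along the segment from $\ocan$ to $\beta$. Thus $\ul\vp$ solves a linear uniformly parabolic equation on the base, with coefficients in $\cB$ and right-hand side in $e^{-t}\cB$. By \eqref{L1}, its $L^1(B')$ norm is $O(t^3e^{-t})$. Interior estimates on time intervals of unit length give, after shrinking $B'$,
\begin{equation}\label{decay}
\ul\vp\in t^3e^{-t}\cB .
\end{equation}
Since $\ob-\ocan=e^{-t}(\omega_F-\ocan)+\ddbar\ul\vp+e^{-2t}\ddbar\chi$, the theorem follows. \qed

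\section{Scalar Curvature Estimates}\label{sec_scal}

\begin{proof}[Proof of Theorem \ref{scalar}]
By \eqref{ric} and Proposition \ref{potential},
\[
R+m=h+\e^4\chi_1,\qquad h=-\partial_t(\ul\vp+\dot{\ul\vp}),\qquad\chi_1=-2\chi+3\dot\chi-\ddot\chi .
\]
Here $h$ is basic, and $h\to0$ and $\chi_1\to2G\cS$ in $\cB$.

The rescaled Hessian of $h$ is $D^HD^Hh+\widehat\Gamma\circledast D^Hh$. Since $\widehat\Gamma\in\cB$, each further derivative costs at most a factor $\e^{-1}$. Hence for $k\ge2$,
\[
|\nabla^kR|_{\gb}\le C\e^{2-k}\|h\|_{C^k(B')}+C\e^{4-k}.
\]
Also $|R+m|+|\nabla R|\le C\|h\|_{C^1(B')}+C\e^3$. This proves the first claim of (1). If $X$ is projective, then $\|h\|_{C^k(B')}=O(t^3\e^2)$ by \eqref{decay}, which gives the bound in (2). By \eqref{interp}, we then have $[\nabla^3R]_{\alpha,K}=O(t^3\e^{1-\alpha})$, and (2) follows.

By \eqref{gRc}, a basic function $u$ tending to $0$ in $\cB$ satisfies $\Delta u=\tr_\beta\ddbar u+\e^2u'$, with $u'\to0$ in $\cB$. For any $u\in\cB$ we have $\e^2\Delta u\in\Delta_Vu+\e\cB$. Therefore $\Delta R=h_2+\e^2\chi_2$, where $h_2$ is basic, $h_2\to0$ and $\chi_2\to2(\cS-\ul\cS)$ in $\cB$. Applying $\Delta$ once more and using Lemma \ref{identities}(2), we get
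\[
\Delta^2R\to2\Delta_V\cS=2\big(\ul{|A|^2}-|A|^2\big).
\]

Under the hypothesis of (3), this limit takes different values at two points of one fiber. For large $t$ these points are joined by a $\gb(t)$-geodesic in $K$ of length $O(\e)$. Since $\Delta^2R$ is a contraction of $\nabla^4R$ with parallel tensors, $[\nabla^4R]_{\alpha,K}\ge c\,\e^{-\alpha}$.
\end{proof}

\section{Examples and Remarks}\label{sec_ex}

Let $Q_0,Q_1$ span a general pencil of quartic surfaces in $\CP^3$. Let $p=[p_0:p_1]:\CP^1\to\CP^1$ have degree $d\ge3$ and be unramified over the singular members. Then
\[
X=\{p_0(z)Q_0(x)+p_1(z)Q_1(x)=0\}\subset\CP^1\times\CP^3
\]
is smooth, and $K_X=\cO(d-2,0)|_X$. So the Iitaka fibration is the first projection.

\begin{proposition}\label{example}
For every K\"ahler metric $\omega_0$ on $X$, case (2) of Theorem \ref{main} holds, and $|A|$ is nonconstant on some smooth fiber. Every finite value of $\nu(z)$ occurs for a suitable $p$.
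\end{proposition}

\begin{proof}
The smooth fibers are K3 surfaces, so $Y_z=X_z$. The Kodaira-Spencer class of the pencil at $Q_0$ is nonzero, since a general $Q_1$ is not in the Jacobian ideal of $Q_0$. So we are in case (2). Over $Q_0$, the number $\nu(z)$ is the order of vanishing of $dp$ at $z$, which can be prescribed.

Choose a coordinate $z$ on the base centered at a nodal fiber. The monodromy is the reflection in the vanishing class $\delta$, where $\delta^2=-2$. The class $[\omega_0|_{X_z}]$ is invariant under monodromy, and hence orthogonal to $\delta$. In the coordinate $\sqrt z$ the monodromy is trivial, so the period map extends holomorphically across $0$ \cite{Gr}. The limiting period is fixed by the reflection, so it is orthogonal to $\delta$. It follows that a segment $(0,z_0]$ has finite Weil-Petersson length. It also follows that $\int_\delta\Omega_z\to0$ as $z\to0$, where $\Omega_z$ is a holomorphic $2$-form normalized so that $(\omega_F,\operatorname{Re}\Omega_z,\operatorname{Im}\Omega_z)$ is a hyperk\"ahler triple.

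Choose the phase of $\Omega_z$ so that $\int_\delta\Omega_z$ is real. Then $\delta$ has type $(1,1)$ for the complex structure with K\"ahler form $\operatorname{Re}\Omega_z$. By Riemann-Roch, $\delta$ or $-\delta$ is represented by an effective curve for this complex structure. Its area is $|\int_\delta\Omega_z|$, which tends to $0$.

Suppose that $|A|$ were constant on every fiber over $(0,z_0]$. Lemma \ref{identities} would give $|\mathcal L_\xi g_V|^2\le C\owp(\xi,J\xi)$ pointwise. Horizontal transport from $X_z$ to $X_{z_0}$ would then be uniformly bi-Lipschitz. So $X_{z_0}$ would contain cycles of arbitrarily small area in the nonzero real classes $\pm\delta$. Pairing them with a fixed closed $2$-form gives a contradiction.
\end{proof}

\begin{rmk}
The function $\cS$ is the one in \cite[Theorem 1.6]{Ko}, where it is assumed not to be fiberwise constant. A heuristic construction of such a fibration is proposed at the end of \cite[\S5]{Ko}. By Lemma \ref{identities}(2), Proposition \ref{example} supplies actual examples.
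\end{rmk}

\begin{rmk}
Products of $X$ with curves of genus at least $1$ show that case (2) occurs for all $m\ge1$ and $n\ge2$. When $n=1$ only case (1) occurs. Case (1) also contains fibrations that are neither isotrivial nor torus-fibered, such as the product of a K3 surface with a non-isotrivial minimal properly elliptic surface, with an arbitrary initial metric.
\end{rmk}

\begin{rmk}
We leave three questions open. At the endpoint we prove only $|\nabla^4R|=O(t^3)$, and we do not know whether $\nabla^4R$ is always bounded. Projectivity is used in Section \ref{sec_rate}, and we do not know whether Theorems \ref{scalar}(2) and \ref{rate} hold without it. Finally, our curvature estimates are local on $X\setminus S$, and they do not address the conjectured Ricci bound near $S$ \cite[Remark 1.4]{HLT}.
\end{rmk}

\end{document}
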